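\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Pinv}{P_{\mathrm{inv}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title[A Short Proof of the Hairer--Stacy Theorem]{A Short Proof of the Hairer--Stacy Theorem on Lyapunov Exponents of Slow-Fast Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
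In this paper we give a short, elementary proof of a theorem of Hairer and Stacy. It states that, under an irreducibility condition, the Lyapunov exponent of a linear equation driven by a slow Ornstein--Uhlenbeck process converges to the average of the top exponents of the frozen equations. The proof needs no Wiener chaos, no spectral projections and no analysis of the limiting projective dynamics. Its main step is a sublevel set estimate in one Gaussian variable, which shows that any given vector is likely to grow as much as the norm of the propagator, up to a power of the small parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a randomly forced system is attracted to an invariant subspace is often decided by the sign of a transverse Lyapunov exponent (see for example \cite{Benaim,CZH}). Such exponents can rarely be calculated. Hairer and Stacy \cite{HS} recently identified their limit for a class of slow-fast systems. From this they deduced phase transitions for the Lorenz 63 and Lorenz 96 models and for Galerkin truncations of the 2D Navier--Stokes equations. Here we prove their limit theorem, at full strength, by a much shorter argument.

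\subsection{Motivation}

Consider the system
\begin{equation}\label{eq:intro}
dz = -\eps z\,dt + \sqrt\eps\,dW_t\,,\qquad
\dot x = \Big(A + \sum_{i=1}^d z_iB_i\Big)x \eqqcolon A(z)x\,.
\end{equation}
If $z$ were constant, a generic solution $x$ would grow at rate $\lambda(A(z))$, the largest real part of an eigenvalue of $A(z)$. For small $\eps$ one therefore expects to see the average of this rate. This was proved for a $2\times2$ system in \cite{CZH} and in general in \cite{HS}. Informally, the result is the following (see Theorem~\ref{thm:main} for the full statement).

\begin{thm}[Hairer--Stacy]
Suppose that the matrices $\ad_A^k(B_i)$ have no common nontrivial invariant subspace. Then, as $\eps\to0$, the Lyapunov exponent of any nonzero solution of \eqref{eq:intro} converges to $\E[\lambda(A(Z))]$, where $Z$ has the stationary law of $z$.
\end{thm}

The proof in \cite[Secs~4--6]{HS} follows the direction $x/\|x\|$ relative to the generalized eigenspaces of $A(z)$. A Wiener chaos expansion over times of order $\ln\eps^{-1}$, together with hypercontractivity, shows that this direction leaves the subdominant eigenspaces with positive probability. A second estimate keeps it away from them for a long time. The two are combined through stopping times to locate the limit points of the invariant measures. We show that all of these steps can be avoided.

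\subsection{Proof Strategy}

The difficulty is that the noise may give $x$ a component of size only $\eps^m$ in the fastest direction, with $m$ large. The error made by freezing $z$ is then far larger than the component one is trying to follow. We therefore freeze $z$ only to estimate an \emph{operator norm}, for which this error is harmless, and we read the fast direction off the true propagator.

Write $\Phi_{s,t}$ for the propagator of $x$ from time $s$ to time $t$, and let $T=1+(\ln\eps)^2$. The argument has three steps.
\begin{enumerate}
\item Since $z$ hardly moves before time $T$, variation of constants gives $T^{-1}\ln\|\Phi_{1,T}\|\approx\lambda(A(z(0)))$.
\item Let $u$ be the direction of the longest row of $\Phi_{1,T}$. For any unit vector $v$,
\[
\|\Phi_{0,T}v\|\gtrsim\|\Phi_{1,T}\|\,|\ip{u,\Phi_{0,1}v}|\,.
\]
Resampling one Gaussian coordinate of the path $z$, supported in the time interval $(0,1)$, does not change $u$. For a suitable coordinate, the last factor is given by a function of one real variable which vanishes to finite order. It is therefore at least $\eps^m$ with probability close to one.
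\item Since $\ln\eps^m=o(T)$, each $v$ grows at the frozen rate on $[0,T]$ with high probability. Averaging over consecutive blocks of length $T$ finishes the proof.
\end{enumerate}

\subsection{Related Problems}

The theorem and its hypothesis are due to \cite{HS}, as is the underlying mechanism: the noise creates a polynomially small component, which exponential growth then amplifies. The proof there also gives information on the escape time of the projective process, which we neither need nor reprove.

The closest argument to ours is that of Liu, Liu and Shi \cite{LLS}, who treat the full 2D Navier--Stokes equations forced on one Fourier shell. The device of conditioning on the path outside a short initial interval, on which step (2) rests, appears in their work. As described in \cite[Sec.~1.3.2]{LLS}, they combine the resulting Ornstein--Uhlenbeck bridge with a short-time expansion to bound a path-dependent unstable component from below. This gives exponential growth with probability bounded away from zero, and leads to the order of magnitude of their exponent but not to a limit. In finite dimensions we can replace the unstable component by a matrix row and the bridge by a single scalar. We obtain the exact rate with probability tending to one, which is what identifies the limit. For cooperative systems, where positivity excludes cancellations, slow limits of the same form are studied in \cite{BLSS,MSS}.

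The remaining tools are classical, and we include their short proofs. The bound on matrix exponentials through the Schur form, and its use for perturbations, can be found in \cite{VanLoan}. The sublevel set estimate is the one associated with van der Corput's lemma, see \cite{CCW}. Slicing a Gaussian measure along lines is the simplest case of the stratification method \cite{DLS}. The use of short, strong pulses in Lemma~\ref{lem:nonzero} is standard in geometric control theory \cite{Jurdjevic}.

\subsection{Outline}

Section~\ref{sec:setup} contains the setting and the precise statement. In Section~\ref{sec:main} we state two lemmas, corresponding to steps (1) and (2), and deduce the theorem from them. They are proved in Section~\ref{sec:block}, with the help of two deterministic facts established in Section~\ref{sec:appendix}. No result of \cite{HS} or \cite{LLS} is used.

\section{Main Theorem}\label{sec:setup}

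Let $D\in\R^{d\times d}$ be a matrix whose eigenvalues have positive real parts, and let $W$ be a standard Brownian motion in $\R^d$ with filtration $(\F_t)$. Fix $B_1,\dots,B_d\in\R^{n\times n}$ and a continuous map $[0,1]\ni\eps\mapsto A^\eps\in\R^{n\times n}$, and put $A=A^0$. We use the Euclidean norm for vectors and the associated operator norm for matrices.

\begin{deff}
For $z\in\R^d$ we set $A^\eps(z)\coloneqq A^\eps+\sum_{i}z_iB_i$ and $A(z)\coloneqq A^0(z)$. For a square matrix $M$, we denote by $\lambda(M)$ the largest real part of an eigenvalue of $M$.
\end{deff}

The function $\lambda$ is continuous and satisfies $|\lambda(M)|\le\|M\|$. For $\eps\in(0,1]$ we consider
\begin{equation}\label{eq:system}
dz^\eps=-\eps Dz^\eps\,dt+\sqrt\eps\,dW_t\,,\qquad
\dot x^\eps=A^\eps(z^\eps)x^\eps\,,\qquad x^\eps(0)\ne0\,.
\end{equation}
The process $z^\eps$ has a unique invariant law, which is a nondegenerate Gaussian independent of $\eps$. Let $Z$ have this law.

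With $v^\eps\coloneqq x^\eps/\|x^\eps\|$, the pair $(z^\eps,v^\eps)$ is a Markov process on $\R^d\times S^{n-1}$. We write $\E_{z,v}$ for the expectation when it starts from $(z,v)$. Its set $\Pinv^\eps$ of invariant probability measures is nonempty by the Krylov--Bogoliubov theorem. The chain rule gives
\begin{equation}\label{eq:log}
\frac{d}{dt}\ln\|x^\eps\|=\Lambda^\eps(z^\eps,v^\eps)\,,\qquad
\Lambda^\eps(z,v)\coloneqq\ip{A^\eps(z)v,v}\,.
\end{equation}
The Lyapunov exponent is
\[
\lambda_\eps\coloneqq\lim_{t\to\infty}\frac1t\ln\|x^\eps(t)\|\,.
\]
When $z^\eps$ is stationary, the multiplicative ergodic theorem \cite{Arnold} shows that almost surely this limit exists for all $x^\eps(0)\ne0$. The same then holds for any fixed $z^\eps(0)$, because the law of $z^\eps(1)$ is absolutely continuous with respect to that of $Z$.

We write $\ad_A(M)=AM-MA$ and impose the condition of \cite[Assumption~2.5]{HS}.

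\begin{ass}\label{as:nondegen}
The only subspaces of $\R^n$ preserved by every matrix in $S\coloneqq\{\ad_A^k(B_i)\mid k\ge0,\ 1\le i\le d\}$ are $\{0\}$ and $\R^n$.
\end{ass}

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:nondegen} hold and set $\lambda^*\coloneqq\E[\lambda(A(Z))]$. There are deterministic numbers $\delta_\eps$, tending to $0$ as $\eps\downarrow0$, such that for every initial condition of \eqref{eq:system}
\begin{equation}\label{eq:main-first}
|\lambda_\eps-\lambda^*|\le\delta_\eps\quad\text{a.s.},
\end{equation}
and for every $\mu\in\Pinv^\eps$
\begin{equation}\label{eq:main-second}
\Big|\int\Lambda^\eps\,d\mu-\lambda^*\Big|\le\delta_\eps\,.
\end{equation}
In particular, $\lambda_{\eps_j}\to\lambda^*$ almost surely for any sequence $\eps_j\downarrow0$ and any sequence of initial conditions, and $\lim_{\eps\downarrow0}\inf_{\mu\in\Pinv^\eps}\int\Lambda^\eps\,d\mu=\lambda^*$.
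\end{thm}

\begin{rem}
For diagonal $D$, the last sentence is \cite[Thm~2.6]{HS}. The variant in \cite[Rem.~2.1]{HS}, with noise $\Sigma\,dW$ and $\Sigma$ of rank $d$, is also covered. The substitution $z\mapsto(\Sigma\Sigma^\top)^{-1/2}z$ reduces it to \eqref{eq:system} and does not change the span of the $B_i$.
\end{rem}

\section{Proof of Main Theorem}\label{sec:main}

We begin with notation for the propagator.

\begin{deff}
For a locally integrable $\R^d$-valued path $\zeta$, let $\Phi^\eps_{s,t}(\zeta)$ be the solution of
\[
\partial_t\Phi^\eps_{s,t}(\zeta)=A^\eps(\zeta(t))\,\Phi^\eps_{s,t}(\zeta)\,,\qquad\Phi^\eps_{s,s}(\zeta)=I\,.
\]
We abbreviate $\Phi_{s,t}\coloneqq\Phi^\eps_{s,t}(z^\eps)$ and set $T\coloneqq1+(\ln\eps)^2$.
\end{deff}

If $z^\eps(0)=z$, then
\begin{equation}\label{eq:OU}
z^\eps(t)=e^{-\eps Dt}z+\sqrt\eps\int_0^te^{-\eps D(t-s)}\,dW_s\,,
\end{equation}
so that $\E\|z^\eps(t)\|^2\le C(1+\|z\|)^2$ uniformly in $t$ and $\eps$. This has two consequences. First, since $|\Lambda^\eps(z,v)|\le C(1+\|z\|)$, the growth rates over successive blocks,
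\begin{equation}\label{eq:Y}
Y_j\coloneqq\frac1T\ln\frac{\|x^\eps((j+1)T)\|}{\|x^\eps(jT)\|}
=\frac1T\int_{jT}^{(j+1)T}\Lambda^\eps(z^\eps(t),v^\eps(t))\,dt\,,
\end{equation}
satisfy
\begin{equation}\label{eq:L2}
\E_{z,v}[Y_j^2]\le C(1+\|z\|)^2
\end{equation}
with $C$ independent of $j,\eps,z,v$. Second, by \eqref{eq:system} and Doob's inequality,
\[
\E\sup_{t\le T}\|z^\eps(t)-z\|\le C(1+\|z\|)\eps T+C\sqrt{\eps T}\,.
\]
Hence, for each fixed $z$, the event
\[
\Omega_\eps\coloneqq\Big\{\sup_{t\le T}\|z^\eps(t)-z\|\le\eps^{1/4}\Big\}
\]
has probability tending to $1$ as $\eps\downarrow0$.

The next two lemmas are proved in Section~\ref{sec:block}. The first says that the norm of the propagator grows at the frozen rate. The second says that $\Phi_{0,1}v$ is unlikely to be almost orthogonal to a direction determined by the later path. In both, the starting point $z^\eps(0)=z$ is fixed, and the constants and the smallness required of $\eps$ may depend on it.

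\begin{lem}\label{lem:norm}
There are deterministic $\eta_\eps\to0$ such that, for all small $\eps$,
\[
\big|T^{-1}\ln\|\Phi_{1,T}\|-\lambda(A(z))\big|\le\eta_\eps\quad\text{on }\Omega_\eps\,.
\]
\end{lem}

\begin{lem}\label{lem:small-ball}
Under Assumption~\ref{as:nondegen} there are $m,C,\eps_0>0$ with the following property. If $\eps<\eps_0$, $v\in S^{n-1}$, and $u$ is a random unit vector which is measurable with respect to $(z^\eps(t))_{t\ge1}$, then
\[
\Prb\big(\Omega_\eps\cap\{|\ip{u,\Phi_{0,1}v}|<\eps^m\}\big)\le C\sqrt\eps\,.
\]
\end{lem}

Together they determine the growth over one block, uniformly in the initial direction.

\begin{lem}\label{lem:block}
Let $r_\eps(z)\coloneqq\sup_{v\in S^{n-1}}\E_{z,v}|Y_0-\lambda(A(z))|$. Under Assumption~\ref{as:nondegen}, the quantity $\delta_\eps\coloneqq\E[r_\eps(Z)]$ is finite and tends to $0$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
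Fix $z$. Let $w$ be the first row of maximal length of $\Phi_{1,T}$, so that $\|w\|\ge n^{-1/2}\|\Phi_{1,T}\|>0$. The vector $u=w/\|w\|$ depends only on $(z^\eps(t))_{t\ge1}$. Since $\ip{w,\Phi_{0,1}v}$ is a coordinate of $\Phi_{0,T}v=\Phi_{1,T}\Phi_{0,1}v$, we have
\[
n^{-1/2}\,|\ip{u,\Phi_{0,1}v}|\le\frac{\|\Phi_{0,T}v\|}{\|\Phi_{1,T}\|}\le\|\Phi_{0,1}\|\,.
\]
On $\Omega_\eps$, the right side is bounded independently of $\eps$ by Gronwall's inequality. By Lemma~\ref{lem:small-ball}, the left side is at least $n^{-1/2}\eps^m$ on $\Omega_\eps$, apart from a set of probability at most $C\sqrt\eps$.

Take logarithms and divide by $T$. As $\ln\eps=o(T)$, Lemma~\ref{lem:norm} shows that $Y_0=T^{-1}\ln\|\Phi_{0,T}v\|$ converges to $\lambda(A(z))$ in probability, uniformly in $v$. By \eqref{eq:L2} and Cauchy--Schwarz it also converges in $L^1$, uniformly in $v$. Thus $r_\eps(z)\to0$ for every $z$.

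The function $r_\eps$ is lower semicontinuous by Fatou's lemma, hence measurable, and $r_\eps(z)\le C(1+\|z\|)$ by \eqref{eq:L2}. Dominated convergence completes the proof.
\end{proof}

It remains to average over blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu\in\Pinv^\eps$. By \eqref{eq:Y} and invariance,
\[
\int\Lambda^\eps\,d\mu=\int\E_{z,v}[Y_0]\,d\mu(z,v)\,.
\]
The integrand on the right is within $r_\eps(z)$ of $\lambda(A(z))$, and the $z$-marginal of $\mu$ is the law of $Z$. This proves \eqref{eq:main-second}.

Now fix $\eps$ and an initial condition, and write $Z_j=z^\eps(jT)$. The martingale differences $Y_j-\E[Y_j\mid\F_{jT}]$ are bounded in $L^2$ by \eqref{eq:L2}. By the strong law for martingales, their averages tend to zero almost surely. Therefore
\[
\lambda_\eps=\lim_{N\to\infty}\frac1N\sum_{j<N}Y_j
=\lim_{N\to\infty}\frac1N\sum_{j<N}\E[Y_j\mid\F_{jT}]\quad\text{a.s.}
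\]
The Markov property gives
\[
\big|\E[Y_j\mid\F_{jT}]-\lambda(A(Z_j))\big|\le r_\eps(Z_j)\,.
\]
The stationary version of the Gaussian chain $(Z_j)$ is mixing, and the law of $Z_1$ is absolutely continuous with respect to that of $Z$. By Birkhoff's theorem, the averages of $\lambda(A(Z_j))$ and of $r_\eps(Z_j)$ thus converge almost surely to $\lambda^*$ and $\delta_\eps$ respectively. This proves \eqref{eq:main-first}.
\end{proof}

\section{Growth and Non-Cancellation on One Block}\label{sec:block}

Both proofs use the iterated variation of constants formula. If $\dot X=(M+R(t))X$ and $X(0)=I$, with complex matrices $M$ and $R(t)$, then
\begin{equation}\label{eq:Dyson}
X(t)=e^{tM}+\sum_{k\ge1}\int e^{(t-t_k)M}R(t_k)e^{(t_k-t_{k-1})M}\cdots R(t_1)e^{t_1M}\,dt_1\cdots dt_k\,,
\end{equation}
where the $k$th integral is over $0<t_1<\dots<t_k<t$.

\subsection{Proof of Lemma~\ref{lem:norm}}

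Put $M=A^\eps(z)$ and $\lambda=\lambda(M)$. In a suitable orthonormal basis of $\C^n$ we have $M=\Delta+N$, with $\Delta$ diagonal and $N$ strictly upper triangular. Here $\|N\|\le2\|M\|$ and $\|e^{t\Delta}\|=e^{t\lambda}$ for $t\ge0$. Apply \eqref{eq:Dyson} to the pair $(\Delta,N)$. The terms with $k\ge n$ vanish, so
\begin{equation}\label{eq:Schur}
e^{t\lambda}\le\|e^{tM}\|\le Ke^{t\lambda}\quad\text{for }0\le t\le T\,,\qquad K\coloneqq(1+2T\|M\|)^n\,.
\end{equation}
The lower bound holds because $e^{t\lambda}$ is the spectral radius of $e^{tM}$.

Next apply \eqref{eq:Dyson} to $M$ and $R(t)=A^\eps(z^\eps(1+t))-M$. On $\Omega_\eps$ we have $\|R(t)\|\le b\eps^{1/4}$ for $t\le T-1$, where $b=\sum_i\|B_i\|$. By \eqref{eq:Schur},
\[
\|\Phi_{1,T}-e^{(T-1)M}\|\le e^{(T-1)\lambda}\,K\sum_{k\ge1}\frac{(bKT\eps^{1/4})^k}{k!}\le\frac12\,e^{(T-1)\lambda}
\]
for small $\eps$, since $K$ and $T$ grow at most like powers of $\ln\eps^{-1}$. Hence
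\[
\tfrac12\le e^{-(T-1)\lambda}\|\Phi_{1,T}\|\le K+\tfrac12\quad\text{on }\Omega_\eps\,.
\]
The lemma follows because $T\to\infty$, $\ln K=o(T)$ and $\lambda(A^\eps(z))\to\lambda(A(z))$.\qed

\subsection{Proof of Lemma~\ref{lem:small-ball}}\label{sec:small-ball}

For $p,q\in S^{n-1}$ and $\zeta\in L^1([0,1],\R^d)$, define
\begin{equation}\label{eq:F}
F^\eps_{p,q}(\zeta)\coloneqq\ip{p,\Phi^\eps_{0,1}(\zeta)q}\,,\qquad
\partial_h^kF^\eps_{p,q}(\zeta)\coloneqq\frac{d^k}{ds^k}\Big|_{s=0}F^\eps_{p,q}(\zeta+sh)\,.
\end{equation}
For $M=0$, the $k$th term of \eqref{eq:Dyson} is a continuous polynomial in $R\in L^1$, bounded by $\|R\|_{L^1}^k/k!$. So for each $h\in L^1$ the function $s\mapsto F^\eps_{p,q}(\zeta+sh)$ is entire. By Cauchy's formula, $\partial_h^kF^\eps_{p,q}(\zeta)$ is jointly continuous in $(\eps,p,q,\zeta)$ for every $k\ge0$.

\medskip\noindent\emph{Choice of a direction.}
Fix $p_0,q_0\in S^{n-1}$ and regard $z$ as a constant path. Lemma~\ref{lem:nonzero} below provides a nonzero $h\in C_c^\infty((0,1),\R^d)$ with $F^0_{p_0,q_0}(z+h)\ne0$. By analyticity, $\partial_h^kF^0_{p_0,q_0}(z)\ne0$ for some $k\ge0$. By continuity, there are $c>0$ and an open neighborhood $U$ of $(p_0,q_0)$ such that
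\begin{equation}\label{eq:derivative}
|\partial_h^kF^\eps_{p,q}(\zeta)|\ge c\quad\text{whenever}\quad(p,q)\in U\,,\quad\eps\le c\,,\quad\sup_{t\le1}\|\zeta(t)-z\|\le c\,.
\end{equation}
Finitely many such sets $U$ cover $S^{n-1}\times S^{n-1}$. It therefore suffices to prove, for each of them and for $\eps^{1/4}\le c$, that
\begin{equation}\label{eq:local}
\Prb\big(\Omega_\eps\cap\{(u,v)\in U\}\cap\{|F^\eps_{u,v}(z^\eps)|<c\eps^k\}\big)\le C\sqrt\eps\,.
\end{equation}
The lemma then follows by a union bound, with $m$ the largest of the numbers $k+1$.

\medskip\noindent\emph{Reduction to one Gaussian variable.}
Extend $h$ by zero and put $g=\dot h+\eps Dh$. Then
\[
h(t)=\int_0^te^{-\eps D(t-s)}g(s)\,ds\quad\text{for all }t\ge0\,,
\]
and in particular $g\ne0$. Define
\[
\xi\coloneqq\frac{\sqrt\eps}{\|g\|_{L^2}^2}\int_0^1\ip{g(s),dW_s}\,,\qquad y\coloneqq z^\eps-\xi h\,.
\]
By \eqref{eq:OU} and It\^o's isometry,
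\[
\Var\xi=\eps\|g\|_{L^2}^{-2}\,,\qquad\Cov(z^\eps(t),\xi)=h(t)\Var\xi\,.
\]
Thus $\xi$ and the process $y$ are jointly Gaussian and uncorrelated, hence independent. Since $\|g\|_{L^2}$ is bounded uniformly in $\eps$, the density of $\xi$ is at most $C\eps^{-1/2}$.

Now condition on $y$. This fixes $u$, because $y(t)=z^\eps(t)$ for $t\ge1$, and we may assume that $(u,v)\in U$. By convexity of the norm, the set
\[
J\coloneqq\Big\{s\in\R\Bigm|\sup_{t\le1}\|y(t)+sh(t)-z\|\le c\Big\}
\]
is an interval. By \eqref{eq:derivative}, the function $f(s)\coloneqq F^\eps_{u,v}(y+sh)$ satisfies $|f^{(k)}|\ge c$ on $J$. On the event in \eqref{eq:local}, the variable $\xi$ lies in $\{s\in J\mid|f(s)|<c\eps^k\}$. This set has Lebesgue measure at most $2^{k+1}\eps$ by Lemma~\ref{lem:sublevel}. Multiplying by the bound on the density of $\xi$ gives \eqref{eq:local}.\qed

\section{Appendix}\label{sec:appendix}

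The first lemma is the only place where Assumption~\ref{as:nondegen} enters.

\begin{lem}\label{lem:nonzero}
Under Assumption~\ref{as:nondegen}, for all $z\in\R^d$ and $p,q\in S^{n-1}$ there is a nonzero $h\in C_c^\infty((0,1),\R^d)$ such that $\ip{p,\Phi^0_{0,1}(z+h)q}\ne0$.
\end{lem}

\begin{proof}
Suppose not. The paths $z+h$ are dense in $L^1([0,1],\R^d)$, and $\Phi^0_{0,1}$ is continuous on this space by \eqref{eq:Dyson}. Hence $\ip{p,\Phi^0_{0,1}(\zeta)q}=0$ for every $\zeta\in L^1$.

Fix $k\ge0$, times $0<t_1<\dots<t_k<1$, indices $i_1,\dots,i_k$ and real numbers $s_1,\dots,s_k$. With $(e_i)$ the standard basis of $\R^d$, take
\[
\zeta=\tau^{-1}\sum_{j=1}^ks_j\mathbf 1_{[t_j,t_j+\tau]}\,e_{i_j}\,.
\]
For small $\tau$, the propagator across the $j$th pulse is $\exp(\tau A+s_jB_{i_j})$. Let $\tau\downarrow0$, and write $B_i(t)=e^{-tA}B_ie^{tA}$ and $\tilde p=(e^A)^\top p\ne0$. We obtain
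\[
\ip[\big]{\tilde p,\,e^{s_kB_{i_k}(t_k)}\cdots e^{s_1B_{i_1}(t_1)}q}=0\,.
\]
Differentiating once in each $s_j$ at zero gives
\[
\ip[\big]{\tilde p,\,B_{i_k}(t_k)\cdots B_{i_1}(t_1)q}=0\,.
\]
Now differentiate any number of times in each $t_j$ and let all the $t_j$ tend to $0$. The $\ell$th derivative of $B_i(t)$ at $0$ is $(-1)^\ell\ad_A^\ell(B_i)$. So $\tilde p$ is orthogonal to $X_k\cdots X_1q$ for all $k\ge0$ and all $X_1,\dots,X_k\in S$. These vectors span a subspace which contains $q$ and is preserved by $S$. By Assumption~\ref{as:nondegen} it equals $\R^n$, which contradicts $\tilde p\ne0$.
\end{proof}

\begin{lem}\label{lem:sublevel}
Let $k\ge0$ and $c,\delta>0$. If $f\colon\R\to\R$ is smooth and $|f^{(k)}|\ge c$ on an interval $J$, then $\{s\in J\mid|f(s)|<c\delta^k\}$ has Lebesgue measure at most $(2^{k+1}-2)\delta$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the set is empty. For $k\ge1$, the function $f^{(k-1)}$ is monotone on $J$ with slope at least $c$ in absolute value. So $\{s\in J\mid|f^{(k-1)}(s)|<c\delta\}$ is an interval of length at most $2\delta$. The rest of $J$ consists of at most two intervals, and on each of them the induction hypothesis applies with $c\delta$ in place of $c$. The total measure is at most $2\delta+2(2^k-2)\delta=(2^{k+1}-2)\delta$.
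\end{proof}

\begin{thebibliography}{BLSS23}

\bibitem[Arn98]{Arnold}
L.~Arnold.
\emph{Random Dynamical Systems}.
Springer, 1998.

\bibitem[Ben18]{Benaim}
M.~Bena\"im.
Stochastic persistence.
arXiv:1806.08450 (2018).

\bibitem[BLSS23]{BLSS}
M.~Bena\"im, C.~Lobry, T.~Sari and \'E.~Strickler.
A note on the top Lyapunov exponent of linear cooperative systems.
arXiv:2302.05874 (2023).

\bibitem[CCW99]{CCW}
A.~Carbery, M.~Christ and J.~Wright.
Multidimensional van der Corput and sublevel set estimates.
\emph{J. Amer. Math. Soc.} \textbf{12} (1999), 981--1015.

\bibitem[CZH21]{CZH}
M.~Coti Zelati and M.~Hairer.
A noise-induced transition in the Lorenz system.
\emph{Comm. Math. Phys.} \textbf{383} (2021), 2243--2274.

\bibitem[DLS98]{DLS}
Yu.~A. Davydov, M.~A. Lifshits and N.~V. Smorodina.
\emph{Local Properties of Distributions of Stochastic Functionals}.
American Mathematical Society, 1998.

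\bibitem[HS26]{HS}
M.~Hairer and D.~Stacy.
Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing.
arXiv:2607.05097 (2026).

\bibitem[Jur97]{Jurdjevic}
V.~Jurdjevic.
\emph{Geometric Control Theory}.
Cambridge University Press, 1997.

\bibitem[LLS26]{LLS}
Y.~Liu, Z.~Liu and Y.~Shi.
Non-uniqueness of invariant measures for the stochastic 2D Navier--Stokes equations.
arXiv:2612.36305 (2026).

\bibitem[MSS24]{MSS}
P.~Monmarch\'e, S.~J. Schreiber and \'E.~Strickler.
Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments.
arXiv:2408.11179 (2024).

\bibitem[VL77]{VanLoan}
C.~Van Loan.
The sensitivity of the matrix exponential.
\emph{SIAM J. Numer. Anal.} \textbf{14} (1977), 971--981.

\end{thebibliography}

\end{document}
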